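\documentclass[11pt, letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\runin}[1]{\vspace{3mm}\noindent{\bf #1}}
\newcommand{\boxedtext}[1]{\begin{center}\begin{minipage}{0.95\linewidth}#1\end{minipage}\end{center}}
\newcommand{\eps}{\epsilon}
\newcommand{\tO}{\tilde{O}}
\newcommand{\out}{\mathrm{OUT}}
\newcommand{\key}{\mathit{key}}
\newcommand{\ctx}{\mathit{ctx}}
\newcommand{\cost}{\mathit{cost}}
\newcommand{\parent}{\mathit{parent}}
\newcommand{\G}{\mathcal{G}}

\title{A Dichotomy for Detection and Listing in Joins with Comparisons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A natural join can be evaluated in almost linear time if it is acyclic and, subject to a standard hypothesis, only then. No such classification has been known for joins that compare attributes with $<$ or $\le$, even when the join condition is a conjunction. This paper gives the classification for every self-join-free join whose condition is an arbitrary Boolean combination of comparisons. We identify a finite combinatorial object, called an {\em obstruction}, whose existence can be decided from the query. If there is no obstruction, then for every constant $\eps>0$ the results on $N$ input tuples can be listed with delay $O(N^\eps)$ after $O(N^{1+\eps})$ preprocessing time. If there is one, the query encodes a cyclic natural join, and even detecting a result is as hard as detecting a triangle or a hyperclique. A single deterministic method handles all the easy queries.
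\end{abstract}

\section{Introduction} \label{sec:intro}

Let $R_1, \dots, R_k$ be $k \ge 2$ relations with real-valued attributes, no attribute belonging to two relations. A {\em comparison} is a predicate $A < A'$ on two attributes, and a {\em join condition} $\varphi$ is a Boolean combination of comparisons. In particular, $\varphi$ may use $\le$, $=$, and $\ne$. The relation schemes and $\varphi$ together form a {\em comparison join} $Q$. A {\em result} of $Q$ is a member of $R_1 \times \dots \times R_k$ that satisfies $\varphi$.

This paper asks which comparison joins can be evaluated about as fast as the input can be read and the output written. We regard $Q$ as fixed and consider two problems.

\boxedtext{{\bf Problem 1 (Comparison Join Detection).} Given $R_1, \dots, R_k$, decide whether $Q$ has a result.}

\boxedtext{{\bf Problem 2 (Comparison Join Listing).} Given $R_1, \dots, R_k$, report every result of $Q$ exactly once.}

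\noindent The $k$ relations are separate inputs; that is, $Q$ is {\em self-join-free}.

\runin{Global Notation.} We write $N = \sum_i |R_i|$ for the input size, $\out$ for the number of results, and $d$ for twice the number of attributes. Both $k$ and $d$ are constants. For a positive integer $r$, let $[r] = \{1, \dots, r\}$. Logarithms have base 2, and $\tO(.)$ suppresses factors polylogarithmic in $N$. A list of sets $(D_1, \dots, D_k)$ is {\em acyclic} if it has a {\em join tree}, namely, a tree on $[k]$ in which $\{i \mid z \in D_i\}$ is connected for every element $z$. Otherwise, the list is {\em cyclic}.

\subsection{Motivation}

{\bf Joins beyond Equality.} A temporal query may ask for events that happened in a given order. A spatial query may ask for rectangles that overlap or contain one another in a given way. Finding a permutation pattern with one point from each of $k$ sets, a subroutine in approximate pattern counting \cite{be26}, is a comparison join too. In each case, one would like to tell from the query alone whether an almost linear algorithm exists.

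\runin{The Missing Classification.} For natural joins the answer is acyclicity \cite{y81,bdg07,b13}. For comparisons, Wang and Yi \cite{wy22} gave a sufficient condition. Carmeli and Tziavelis \cite{ct25} found easy queries that violate it, and noted that no dichotomy is known for general conjunctions of comparisons. Abo Khamis et al.\ \cite{acko22} classified the Boolean queries that use only interval-intersection joins, and left open those that mix intersection, membership, and equality joins.

Two examples show the difficulty.
\begin{itemize}
\item $Q_{\mathrm{hard}}$ has four relations. Relation $R_i$ has an attribute $A_{ij}$ for each $j \ne i$, and $\varphi$ requires $A_{ij} \le A_{ji}$ for all $i<j$.
\item $Q_G$ is defined by a directed graph $G$ on $[k]$. Relation $R_i$ has attributes $A_i$ and $B_i$, and $\varphi$ requires $A_i \le B_j$ for every arc $(i,j)$.
\end{itemize}
The first query contains no equality, yet it is hard. The second is easy for every $G$, even if all pairs of relations are compared. Hence, knowing which relations are compared does not suffice.

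\begin{table}
\centering\small
\begin{tabular}{c|c|c|c}
{\bf Problem} & {\bf Obstruction} & {\bf Time} & {\bf Remark} \\
\hline\hline
1 (detection) & exists & $O(N^{1+\delta})$ impossible for some $\delta>0$ & sparse hyperclique hyp. \\
\hline
1 (detection) & none & $O(N^{1+\eps})$ & also approximate counting \\
\hline\hline
2 (listing) & none & $O(N^\eps (N + \out))$ in total & deterministic \\
\hline
2 (listing) & none & preprocessing $O(N^{1+\eps})$, delay $O(N^\eps)$ & deterministic
\end{tabular}
\caption{Overview of the results; $\eps > 0$ is an arbitrary constant}
\label{tab:results}
\end{table}

\subsection{Our Contributions}

We classify all comparison joins, up to a factor $N^\eps$ in the running time; see Table~\ref{tab:results}. At this resolution, the classification settles both questions above, because the queries they concern have conditions expressible with comparisons.

\subsubsection{The Criterion}

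\noindent{\bf Templates.} Take a finite set of formal variables, called {\em digits}. A {\em word} is a finite sequence whose symbols are integers ({\em constants}) or signed digits $+z$, $-z$. A {\em template} gives a word to each attribute, subject to one rule: any two unequal words have a first position at which they differ, and both have constants there. Let $D_i$ be the set of digits occurring in the words of $R_i$.

An {\em assignment} $\alpha$ consists of a function $\alpha_i : D_i \to \mathbb{Z}$ for each $i \in [k]$. Thus, each relation picks its own value for each of its digits. Substituting $\alpha_i$ into the words of $R_i$ turns every attribute into an integer sequence. We call $\alpha$
\begin{itemize}
\item {\em satisfying} if $\varphi$ holds when these sequences are compared lexicographically;
\item {\em coherent} if $\alpha_i(z) = \alpha_j(z)$ whenever $z \in D_i \cap D_j$.
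\end{itemize}

\boxedtext{{\bf Obstruction.} A template is {\em rigid} if its satisfying assignments are precisely the coherent ones. An {\em obstruction} is a rigid template for which $(D_1, \dots, D_k)$ is cyclic.}

\begin{theorem} \label{thm:decide}
There is an algorithm that, given $Q$, decides whether $Q$ has an obstruction.
\end{theorem}

Appendix~\ref{app:examples} applies the criterion by hand: $Q_{\mathrm{hard}}$ has an obstruction, and no $Q_G$ has one.

\subsubsection{Problem 1}

\noindent{\bf Queries with an Obstruction.} The lower bound rests on the problem that underlies the classification of natural joins.

\boxedtext{{\bf $g$-Hyperclique.} Given a $(g-1)$-uniform hypergraph with $M$ edges, decide whether it has $g$ vertices all of whose $(g-1)$-subsets are edges.}

\noindent For $g=3$ this is triangle detection. The {\em sparse hyperclique hypothesis} says that for every $g \ge 3$ there is a $\delta > 0$ such that $g$-hyperclique has no $O(M^{1+\delta})$-time algorithm. A much stronger hypothesis, that trying all vertex subsets is essentially optimal for $g \ge 4$, has recently been refuted \cite{f26,alppw26,cimy26}. The refutations do not give running times almost linear in $M$.

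\begin{theorem} \label{thm:hard}
Suppose that $Q$ has an obstruction. Then, for some $g \ge 3$, $g$-hyperclique reduces in $O(M \log M)$ time to Problem 1 with $N = O(M)$.
\end{theorem}

\noindent{\bf Queries without an Obstruction.} There is no other source of hardness:

\begin{theorem} \label{thm:detect}
Suppose that $Q$ has no obstruction. For every constant $\eps>0$, Problem 1 can be solved deterministically in $O(N^{1+\eps})$ time. Moreover, for any $\zeta \in (0,1)$, we can estimate $\out$ within a factor $1 \pm \zeta$, with probability at least $2/3$, in $O(N^{1+\eps}/\zeta^2)$ time.
\end{theorem}

\subsubsection{Problem 2}

The {\em delay} of a listing algorithm is the longest time it needs, after preprocessing, to produce the next result or to announce that none is left. Our main theorem is:

\begin{theorem} \label{thm:list}
Suppose that $Q$ has no obstruction. For every constant $\eps>0$, Problem 2 can be solved deterministically (i) in $O(N^\eps(N + \out))$ total time, and (ii) with delay $O(N^\eps)$ after $O(N^{1+\eps})$ preprocessing time.
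\end{theorem}

Under the hypothesis, therefore, three properties of $Q$ are equivalent: having no obstruction, admitting detection in $O(N^{1+\eps})$ time for all $\eps>0$, and admitting the listing bounds above. In particular, whenever detection is easy, so is listing.

\runin{Scope.} The upper bounds are unconditional and also hold when some of the relations coincide. The lower bound needs $Q$ to be self-join-free. We do not treat the listing of projected results, and we do not determine when $N^\eps$ can be lowered to a polylogarithmic factor. The hidden constants grow very quickly with $Q$ and $1/\eps$, and our only bound on space is the running time.

\subsection{Related Work}

Comparisons between relations adjacent in a join tree can be handled by range searching \cite{w02,acm+20,tgr21}. Wang and Yi \cite{wy22} also allow comparisons between distant relations, provided that the corresponding tree paths form a Berge-acyclic hypergraph. Carmeli and Tziavelis \cite{ct25} proved dichotomies for one predicate of the form $x \le \min X$. Conjunctions of $\ne$ predicates over an acyclic join can be handled by color coding \cite{py99}. On their own classes, these algorithms lose at most polylogarithmic factors and are thus faster than ours. Deeds et al.\ \cite{dmpss26} recently classified natural joins under functional dependencies, a setting without order.

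Templates serve the same purpose as the clique embeddings of \cite{m13,fkz23,dmpss26}. Forcing equalities by lexicographic encodings is a known device in lower bounds for ordering and geometric problems \cite{agi+21,gk23}, and the last step of Theorem~\ref{thm:hard} is Brault-Baron's reduction \cite{b13}. The main work of this paper is the converse: when no such encoding exists, a fast algorithm does.

The converse requires finding acyclic configurations, in a prescribed order, inside data that is not too sparse. The closest statement we know is the theorem of Gishboliner and Li \cite{gl26} that an $n \times n$ zero-one matrix avoiding a fixed acyclic pattern has at most $n^{1+o(1)}$ ones. It concerns one binary relation, whereas we face several relations of any arity, and we do not use it. Our algorithm partitions by degrees, as in \cite{m13}, and appends to a tuple the values that it nearly determines, in the spirit of \cite{ck20}. Other borrowed techniques are credited where they appear.

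\section{Preliminaries} \label{sec:pre}

This section collects the facts about cyclic lists and templates that we need.

\runin{Witnesses of Cyclicity.} By \cite{bfmy83}, a list $(D_1, \dots, D_k)$ is acyclic if and only if it is conformal and chordal. Equivalently, it is cyclic if and only if there is a set $S$ of one of the following types.
\begin{itemize}
\item Type 1: $|S| \ge 3$, no $D_i$ contains $S$, and every $(|S|-1)$-subset of $S$ lies in some $D_i$.
\item Type 2: $S = \{z_1, \dots, z_r\}$ with $r \ge 4$, and two members of $S$ lie in a common $D_i$ exactly when they are cyclically consecutive.
\end{itemize}
In both cases $|S| \le k$, because each $(|S|-1)$-subset or consecutive pair needs its own $D_i$.

\runin{The Comparison Rule.} Fix a template, an assignment $\alpha$, an attribute of $R_i$, and an attribute of $R_j$. To compare the two attributes, scan the longest common prefix of their words. The first symbol $\pm z$ with $\alpha_i(z) \ne \alpha_j(z)$ decides the outcome. If there is no such symbol, the constants following the prefix decide, or the words are equal and the attributes tie. Whether $\alpha$ is satisfying therefore depends only on the relative order, for each digit $z$, of the numbers $\alpha_i(z)$. In particular, all values can be taken from $[k]$.

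\runin{From Satisfying Assignments to Acyclic Ones.} For an assignment $\alpha$, let $D_i^\alpha = \{(z, \alpha_i(z)) \mid z \in D_i\}$. We call $\alpha$ {\em acyclic} if $(D_1^\alpha, \dots, D_k^\alpha)$ is acyclic. The absence of obstructions will be used only through the next lemma.

\begin{lemma} \label{lmm:unfold}
If $Q$ has no obstruction, every template with a satisfying assignment has an acyclic satisfying assignment.
\end{lemma}

\begin{proof}
Choose a satisfying $\alpha$ that maximizes $|\bigcup_i D_i^\alpha|$. Build a new template whose digits are the pairs in $\bigcup_i D_i^\alpha$. In the words of $R_i$, replace each symbol $\pm z$ by two symbols: the constant $\pm\alpha_i(z)$, followed by the signed digit $\pm(z, \alpha_i(z))$. Unequal words still first differ at constants, and the digit sets are now $D_1^\alpha, \dots, D_k^\alpha$.

Let $\alpha'$ be an assignment for the new template. For a large integer $C$, it orders the attributes in the same way as the following assignment for the old template:
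\[
\alpha''_i(z) = C \cdot \alpha_i(z) + \alpha'_i\big((z, \alpha_i(z))\big).
\]
If $\alpha'$ is coherent, then $\alpha''$ has the same relative orders as $\alpha$ and is satisfying. Otherwise, $|\bigcup_i D_i^{\alpha''}| > |\bigcup_i D_i^\alpha|$, so $\alpha''$ is not satisfying. The new template is thus rigid. As it is not an obstruction, $\alpha$ is acyclic.
\end{proof}

\section{Problem 1: Queries with an Obstruction} \label{sec:hard}

This section proves Theorems~\ref{thm:hard} and \ref{thm:decide}. Observe first that replacing a digit everywhere by the constant 0 keeps a rigid template rigid. Given an obstruction, we may therefore assume that its digits form a set $S$ of type 1 or 2.

\subsection{Lower Bound}

Let $E_i$ be an integer relation with scheme $D_i$, for each $i \in [k]$. Substitute every tuple of $E_i$ into the words of $R_i$, and replace each sequence by its lexicographic rank among all the sequences produced. This yields relations with $|R_i| = |E_i|$. By rigidity, $Q$ has a result if and only if the natural join of $E_1, \dots, E_k$ is non-empty.

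If $S$ has type 1, set $g = |S|$ and take an instance of $g$-hyperclique. Let $E_i$ consist of the maps that send $D_i$ injectively into some edge. The natural join is non-empty exactly when a hyperclique exists.

If $S$ has type 2, set $g=3$ and take a graph without isolated vertices. Every $D_i$ is a consecutive pair or has at most one element. If $D_i$ is $\{z_1,z_2\}$, $\{z_2,z_3\}$, or $\{z_3,z_4\}$, let $E_i$ hold the ordered pairs of adjacent vertices. Otherwise, let $E_i$ hold the constant maps from $D_i$ to the vertices. The natural join forces $z_4 = \dots = z_r = z_1$, and is non-empty exactly when a triangle exists.

In both cases $N = O(M)$, which proves Theorem~\ref{thm:hard}.

\subsection{Finding an Obstruction}

From each word of the obstruction, delete every digit occurrence other than the first occurrence of that digit. At the same time, delete every constant except those at which the word first differs from another word. The common prefix of two words loses the same positions in both, and the constants following it survive. We thus obtain a template with the same sets $D_i$ and, by the comparison rule, the same satisfying assignments.

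There are now at most $k$ digits, and each word has at most $k+d$ symbols. After replacing the constants by their ranks, they lie in $[d^2]$. Only finitely many such templates exist, and each can be tested for rigidity on the assignments with values in $[k]$. This proves Theorem~\ref{thm:decide}.

\section{Problem 2: The Listing Algorithm} \label{sec:alg}

This section proves Theorem~\ref{thm:list}(i), apart from three lemmas whose proofs come later. We first turn $Q$ into natural joins on bit strings, which may well be cyclic. Each tuple then learns, a few bits at a time, the strings of the join results containing it. A linear program governs every step. If the program is infeasible, its dual lets us make progress at little cost. If it is nearly feasible, $Q$ has enough results to pay for brute force.

\runin{Constants.} Fix $\delta \in (0,1)$, and choose the following in order.
\begin{itemize}
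\item $q = k^{2^d}$ and $\xi = q^{-k} / \big(2k + 2(4kq)^{k^2}\big)$.
\item An integer $b \ge \delta^{-1} \max\{d^2 \log (2dq),\ 3k^2 d \log(k^2 + kd)\}$. In particular, $2^b \ge q$.
\item An integer $h$ large enough that
\begin{equation} \label{eqn:h}
\frac{k^2 d}{h} \le \frac{\xi}{2}
\qquad \text{and} \qquad
\frac{1 + k\,(d \log (bh) + bdq + \log q)}{h} \le \frac{\xi^2}{2}.
\end{equation}
\item $n = bh$, $w = bn$, $L = (2dq)^{dn}$, and $\eta = \min\{\xi/4,\ q^{-h}/2\}$. Note that $L^d \le 2^{\delta w}$.
\end{itemize}
A {\em block} consists of $b$ bits. A {\em window} consists of $n$ blocks, that is, $w$ bits.

\subsection{From Comparisons to Natural Joins} \label{sec:alg:shape}

We use the standard dyadic decomposition of comparisons (see, e.g., \cite{tgr21,acko22}), applied to all attributes at once. Replace the input values by their ranks, written with $m = \lceil \log (dN) \rceil$ bits.

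A {\em shape} consists of a rooted binary tree in which every internal node has a left and a right child, a map from the attributes onto the leaves, and a non-negative integer length for each node. On each root-to-leaf path, the lengths and the number of edges must add up to $m$. The nodes are called {\em segments}. Their set $X$ has size at most $d$, so there are $\tO(1)$ shapes. We keep a shape only if $\varphi$ holds when the attributes are ordered as their leaves are from left to right, with attributes at the same leaf being equal.

Give each segment a bit string of its length. A root-to-leaf path then {\em spells} a value: concatenate the strings on the path, inserting 0 at each left turn and 1 at each right turn. Let $X_i$ be the set of segments on the paths to the attributes of $R_i$. Let $R'_i$ be the relation on $X_i$ consisting of the choices of strings that spell a tuple of $R_i$. A tuple can be spelled in at most one way, so we regard $R'_i$ as a subset of $R_i$.

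For a kept shape, every member of the natural join of $R'_1, \dots, R'_k$ gives a result of $Q$. Conversely, every result arises in this way from the shape given by the compressed trie of its values. It thus suffices to find, for each kept shape, a set of results that includes its natural join. Duplicates are removed by sorting at the end.

Fix a kept shape from now on. Append zeros so that every segment has exactly $W = \lceil m/w \rceil$ windows. This changes no comparison between two strings of the same segment.

\subsection{Subproblems and Branchings}

\noindent{\bf Subproblems.} A {\em subproblem} specifies the following for every $i \in [k]$.
\begin{itemize}
\item A number $\ell_i(x) \in \{0, \dots, W\}$ for each $x \in X$, with $\ell_i(x) = W$ for $x \in X_i$. We say that $i$ {\em knows} the first $\ell_i(x)$ windows of $x$.
\item A set $T_i$ of {\em records}. A record gives contents to all the windows that $i$ knows. Its restriction to $X_i$, called its {\em base}, must belong to $R'_i$.
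\end{itemize}
A {\em solution} $s$ gives contents to all windows of all segments so that, for each $i$, its restriction $s|_i$ to the windows known to $i$ belongs to $T_i$. The initial subproblem has $T_i = R'_i$ and $\ell_i(x) = 0$ for $x \notin X_i$. Its solutions form the natural join.

Let $Z_i = \{x \mid \ell_i(x) < W\}$. For $x \in Z_i$, window number $\ell_i(x)+1$ of $x$ is a {\em frontier window} of $i$. For convenience, we add an index 0 that knows no window. For $i \in [k]$ and $j \in \{0, \dots, k\} \setminus \{i\}$, the {\em degree} $\Delta_{ij}$ is the largest number of records in $T_i$ that agree on all the windows known to both $i$ and $j$. Thus, $\Delta_{i0} = |T_i|$.

\runin{Brute Force along a Tree.} Suppose that no $T_i$ is empty. For a tree $\tau$ on $[k]$ rooted at 1, define
\[
\cost(\tau) = \Delta_{10} \cdot \prod_{i \ne 1} \Delta_{i, \parent(i)}.
\]
Using sorting and nested loops, we can generate every $(t_1, \dots, t_k) \in T_1 \times \dots \times T_k$ in which each record agrees with its parent's record on their common windows. We keep the vectors of bases that satisfy $\varphi$. This covers all solutions and takes $\tO(\sum_i |T_i| + \cost(\tau))$ time.

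\runin{Branchings.} For a non-empty $Z \subseteq X$, a {\em $Z$-cell} gives one $w$-bit string to each $x \in Z$. A {\em branching} of height $e$ is a map $\Pi$ from $[q]^e$ to $Z$-cells with the following property.

\boxedtext{For every sequence $c' \in [q]^u$ with $0 \le u < e$ and every $x \in Z$, there is a {\em split position} $p \in [n]$ such that the cells $\Pi(c)$, over all $c$ extending $c'$, agree on the first $p-1$ blocks of $x$, and two of them agree on the $p$-th block if and only if their sequences $c$ have the same entry $u+1$.}

\noindent The split position is unique, and it strictly increases as $c'$ is extended. Every cell belongs to some branching of height $h$, as can be seen by varying its first $h$ blocks. Appendix~\ref{app:hit} proves that a set without a tall branching can be covered cheaply:

\begin{lemma} \label{lmm:hit}
Let $U$ be a set of $Z$-cells that does not contain the image of any branching of height $h$. Then, there is a list of at most $L$ pairs $(x,v)$ such that every cell in $U$ gives the string $v$ to $x$ for some listed pair.
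\end{lemma}

\subsection{The Linear Program} \label{sec:alg:lp}

Consider a subproblem in which no $T_i$ and no $Z_i$ is empty. A {\em tag} is a list $(\Pi_j, c_j)_{j \in [k]}$, where $\Pi_j$ is a branching of $Z_j$-cells of height $h$ and $c_j \in [q]^h$. The tag {\em proposes} the contents $\Pi_j(c_j)$ for the frontier windows of $j$. Let $C_0$ be a constant that bounds the number of tags in every subproblem, and set $\gamma = 2^{-w}/C_0$.

Given a record $t \in T_i$ and a tag, let $\hat t$ be $t$ extended to the frontier windows of $i$ by $\Pi_i(c_i)$. The record and the tag form a {\em state} of $i$ if $\hat t$ agrees with all $k$ proposals on the windows it contains. Let $\Sigma_i$ be the set of states of $i$. Every record is in at most $C_0$ states. It is also in at least one: fill in the missing windows arbitrarily and choose a tag proposing those contents.

For $\sigma \in \Sigma_i$ with record $t$, define:
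\begin{itemize}
\item $\key_j(\sigma)$, for $j \in \{0, \dots, k\} \setminus \{i\}$, as the tag together with the part of $t$ known to $j$;
\item $\ctx_j(\sigma)$, for $j \in [k]$, as $\Pi_j$ together with the part of $\hat t$ known to $j$.
\end{itemize}
These have two immediate properties.
\begin{itemize}
\item (P1) States of $i$ with the same $\key_j$ have distinct records, and there are at most $\Delta_{ij}$ of them.
\item (P2) If $\sigma \in \Sigma_i$ and $\sigma' \in \Sigma_j$ satisfy $\key_j(\sigma) = \key_i(\sigma')$, their extended records agree on every window they both contain. Indeed, such a window is known to both or is a frontier window of one of them.
\end{itemize}

The unknowns of the program are probability distributions $\nu_i$ on $\Sigma_i$, for $i \in [k]$. There are three families of constraints, in which $\kappa$ and $y$ range over the values that occur:
\begin{align}
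\nu_i[\key_j = \kappa] &\le \nu_j[\key_i = \kappa]
&& \text{for distinct $i, j \in [k]$;} \tag{C1} \\
\nu_i[\ctx_j = y,\ c_j = c] &\le q^{-h} \cdot \nu_i[\ctx_j = y]
&& \text{for $i, j \in [k]$ and $c \in [q]^h$;} \tag{C2} \\
\nu_i(\sigma) &\le \frac{\nu_i[\key_j = \key_j(\sigma)]}{\gamma \Delta_{ij}}
&& \text{for $\sigma \in \Sigma_i$ and $j \in \{0, \dots, k\} \setminus \{i\}$.} \tag{C3}
\end{align}
In words, the distributions agree on what they share, $c_j$ is uniform given what $j$ knows, and no state has much more than its share of the mass. The {\em excess} of a constraint is its left side minus its right side. The {\em violation} of $(\nu_1, \dots, \nu_k)$ is the sum of the positive excesses.

Appendix~\ref{app:mw} derives the next lemma from the multiplicative weights method.

\begin{lemma} \label{lmm:mw}
In $\tO(\sum_i |T_i|)$ time, we can find one of the following:
\begin{enumerate}
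\item[(a)] distributions with violation at most $\eta$;
\item[(b)] a non-negative multiplier for each constraint such that the weighted sum of all excesses is positive whenever $\nu_1, \dots, \nu_k$ are point masses.
\end{enumerate}
\end{lemma}

Outcome (a) makes brute force affordable. Let $\Lambda$ be the largest number of records in one $T_i$ that share a base. Section~\ref{sec:many} proves:

\begin{lemma} \label{lmm:many}
If $Q$ has no obstruction and there are distributions with violation at most $\eta$, then some tree $\tau$ has $\cost(\tau) = O(\Lambda^k \cdot \out)$.
\end{lemma}

Outcome (b) lets us subdivide the subproblem.

\begin{lemma} \label{lmm:children}
Given multipliers as in (b), we can construct in $\tO(\sum_i |T_i|)$ time at most $k^2 + kd$ subproblems, called children, such that every solution is a solution of some child. Each child arises in one of two ways.
\begin{itemize}
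\item Thinning: one $T_i$ is replaced by a subset in which some $\Delta_{ij}$ is at most $2^{-w}$ times its old value.
\item Learning: one $\ell_j(x)$ grows by $1$, and each record of $T_j$ is replaced by at most $L$ extensions.
\end{itemize}
\end{lemma}

\begin{proof}
Write $f_{ij}(y,c)$ for the multipliers of (C2) and $f'_{ij}(\sigma)$ for those of (C3). Set $f_{ij}(y,c) = 0$ if $y$ does not occur.

{\em Thinning children.} Call $\sigma \in \Sigma_i$ {\em $j$-heavy} if
\[
f'_{ij}(\sigma) > \frac{1}{\gamma \Delta_{ij}} \sum_{\sigma' \in \Sigma_i:\ \key_j(\sigma') = \key_j(\sigma)} f'_{ij}(\sigma').
\]
Fewer than $\gamma \Delta_{ij}$ states with a given $\key_j$ are $j$-heavy. For each of the $k^2$ pairs $(i,j)$, create a child that keeps in $T_i$ only the records of $j$-heavy states. As there are at most $C_0$ tags, the new degree is at most $C_0 \gamma \Delta_{ij} = 2^{-w}\Delta_{ij}$.

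{\em Learning children.} For $t \in T_j$ and $i \in [k]$, let $t^{(i)}$ be $t$ with each segment $x$ cut to $\min\{\ell_i(x)+1, \ell_j(x)\}$ windows. For a branching $\Pi$ of $Z_j$-cells of height $h$ and $c \in [q]^h$, define
\[
\Psi_j(t, \Pi, c) = \sum_{i \in [k]} \Big( f_{ij}\big((\Pi, t^{(i)}), c\big) - q^{-h} \sum_{c' \in [q]^h} f_{ij}\big((\Pi, t^{(i)}), c'\big) \Big).
\]
Let $U_j(t)$ be the set of $Z_j$-cells such that $\Psi_j(t,\Pi,c) > 0$ for {\em every} $(\Pi, c)$ with $\Pi(c)$ equal to the cell. Since $\sum_c \Psi_j(t,\Pi,c) = 0$, the set $U_j(t)$ cannot contain the image of any such $\Pi$. Lemma~\ref{lmm:hit} gives a list for $U_j(t)$, which we find by exhaustive search over a constant number of candidates. For each $j \in [k]$ and $x \in Z_j$, create a child that increases $\ell_j(x)$ and extends each $t \in T_j$ by the strings $v$ with $(x,v)$ in its list.

{\em Coverage.} Let $s$ be a solution. Suppose that, for some $j$, the contents of $s$ on the frontier windows of $j$ form a cell of $U_j(s|_j)$. Then, $s$ is a solution of a learning child.

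Otherwise, for every $j$ there is a pair $(\Pi_j, c_j)$ that proposes those contents and has $\Psi_j(s|_j, \Pi_j, c_j) \le 0$. These pairs form a tag, which makes a state $\sigma_i$ with each record $s|_i$. Evaluate the weighted sum of excesses at the point masses on $\sigma_1, \dots, \sigma_k$. Family (C1) contributes 0, because the keys match. Family (C2) contributes $\sum_j \Psi_j(s|_j, \Pi_j, c_j) \le 0$. By (b), family (C3) must contribute a positive amount, so some $\sigma_i$ is $j$-heavy for some $j$. Hence, $s$ is a solution of a thinning child.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:list}(i)}

\noindent{\bf Algorithm.} Starting from the initial subproblem, proceed recursively.
\begin{enumerate}
\item If some $T_i$ is empty, return.
\item If some $Z_j$ is empty, each record of $T_j$ fills all the windows. Report those that are solutions, and return.
\item Apply Lemma~\ref{lmm:mw}. In case (a), run brute force along the tree of least cost. In case (b), recurse on the children from Lemma~\ref{lmm:children}.
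\end{enumerate}
Only results of $Q$ are reported, and by Lemma~\ref{lmm:children} no solution is missed.

\runin{Analysis.} Follow a path in the recursion. Each index learns at most $dW$ times. Therefore, $\Lambda \le L^{dW} \le 2^{\delta w W} = O(N^\delta)$ throughout.

While no $T_i$ is empty, let $\Phi = \sum_{i,j} \log \Delta_{ij} \ge 0$. Initially, $\Phi \le k^2 \log N \le k^2 wW$. When $j$ learns, the $k$ degrees of $T_j$ grow by a factor of at most $L \le 2^w$, and no other degree grows. So each of the at most $kdW$ learning steps raises $\Phi$ by at most $kw$. Each thinning step lowers $\Phi$ by at least $w$ or empties a set. The path thus has at most $k^2W + k^2dW + 1$ thinning steps, and at most $3k^2dW + 1$ steps in all.

By the choice of $b$ and because $w \ge b$, the number of subproblems is $O((k^2+kd)^{3k^2dW}) = O(N^\delta)$. By Lemmas~\ref{lmm:mw}--\ref{lmm:children}, each takes $\tO(\Lambda N + \Lambda^k \out)$ time. The total over all shapes is $\tO(N^{(k+1)\delta}(N + \out))$. Choosing $\delta < \eps/(k+1)$ proves Theorem~\ref{thm:list}(i).

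\section{Problem 2: From Distributions to Results} \label{sec:many}

This section proves Lemma~\ref{lmm:many}. Fix distributions $\nu_1, \dots, \nu_k$ with violation at most $\eta$. The subproblem itself need not have any solution, and the results we find may have other shapes. We will read a template off a random level of the branchings, apply Lemma~\ref{lmm:unfold} to it, and realize the acyclic assignment in the data in many ways.

\subsection{Random Levels}

A {\em view} of $i$ is a state in $\Sigma_i$ together with a vector $u \in [h]^k$. Let $\mu_i$ be the distribution that draws the state from $\nu_i$ and, independently, $u$ uniformly. For each $j \in [k]$, a view determines the following.
\begin{itemize}
\item The {\em label} $a_j \in [q]$ is entry $u_j$ of $c_j$.
\item The {\em frame} $F_j$ describes how $\Pi_j$ splits after the first $u_j - 1$ entries of $c_j$. For each $x \in Z_j$, it records the split position $p_j(x)$, now counted in blocks from the start of the segment. It also records the distinct blocks $v_j(x,1), \dots, v_j(x,q)$ that the $q$ possible next entries put there.
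\end{itemize}
Write $F = (F_1, \dots, F_k)$. By the definition of a state:
\begin{itemize}
\item (P3) If $x \in Z_j$ and $\hat t$ contains block $p_j(x)$ of $x$, then that block equals $v_j(x, a_j)$.
\end{itemize}

The {\em $j$-class} of a view consists of $F$, the labels other than $a_j$, and what remains of $\hat t$ after erasing, in each $x \in Z_j$, all blocks from position $p_j(x)$ on. The next lemma says that $a_j$ is almost uniform within a typical $j$-class. Its proof averages the entropy chain rule over scales, a standard device (see, e.g., \cite{hs12}).

\begin{lemma} \label{lmm:uniform}
For all $i, j \in [k]$, with $K$ ranging over the $j$-classes,
\[
\sum_{K} \sum_{a \in [q]} \big| \mu_i[K,\ a_j = a] - \mu_i[K]/q \big| \le \xi.
\]
\end{lemma}

\begin{proof}
Let $H$ denote entropy, with all random variables drawn from $\mu_i$. Every distribution $\pi$ on $[q]^h$ satisfies
\[
h \log q - H(\pi) = \sum_c \pi(c) \log (q^h \pi(c)) \le 2 q^h \sum_c \max\{0,\ \pi(c) - q^{-h}\},
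\]
because $\log r \le 2(r-1)$ for $r \ge 1$. Apply this to $c_j$ conditioned on each value of $\ctx_j$, and average. The bound on the excesses of (C2) gives $H(c_j \mid \ctx_j) \ge h \log q - 2q^h\eta \ge h \log q - 1$.

Let $Y = (F_{j'}, a_{j'})_{j' \ne j}$. Each of these pairs takes at most $n^d \cdot 2^{bdq} \cdot q$ values, so $H(Y) \le k(d \log n + bdq + \log q)$. Write $c_j^{<r}$ for the first $r-1$ entries of $c_j$, and $c_j^r$ for entry $r$.

The $j$-class is a function of $(u_j, \ctx_j, c_j^{<u_j}, Y)$. Indeed, $\ctx_j$ contains $\Pi_j$ and the part of $\hat t$ known to $j$. The frame $F_j$ and the unerased blocks in the frontier windows of $j$ are determined by $\Pi_j$ and $c_j^{<u_j}$. Since $u_j$ is independent of $(\ctx_j, c_j, Y)$, we obtain
\[
H(a_j \mid \text{$j$-class})
\ge \frac{1}{h} \sum_{r=1}^h H(c_j^r \mid \ctx_j, Y, c_j^{<r})
= \frac{H(c_j \mid \ctx_j, Y)}{h}
\ge \log q - \frac{1 + H(Y)}{h}.
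\]
By \eqref{eqn:h}, this is at least $\log q - \xi^2/2$. Pinsker's inequality completes the proof.
\end{proof}

\subsection{Good Views}

We need views from which a bounded number of steps can be taken without getting stuck. There are two kinds of steps from a view of $i$.
\begin{itemize}
\item A {\em $j$-move} leads to a view of $i$ in the same $j$-class.
\item A {\em jump} to $j \in [k] \setminus \{i\}$ leads to a view of $j$ that has the same $u$ and whose $\key_i$ equals the current $\key_j$.
\end{itemize}
Both kinds preserve $F$. A $j$-move preserves all labels except $a_j$, and a jump preserves all labels.

Call $F$ {\em separated} if $p_j(x) \ne p_{j'}(x)$ whenever $j \ne j'$ and $x \in Z_j \cap Z_{j'}$. Let $\G_i^0$ be the set of views of $i$ whose $F$ is separated and whose state satisfies all its constraints in (C3) when their right sides are doubled. Let $\G_i^{r+1}$ be the set of views in $\G_i^r$ from which
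\begin{itemize}
\item (G1) for every $j \in [k]$ and $a \in [q]$, some $j$-move leads to a view in $\G_i^r$ with $a_j = a$;
\item (G2) for every $j \in [k] \setminus \{i\}$, jumps lead to more than $\gamma \Delta_{ji}/4$ views in $\G_j^r$.
\end{itemize}

\begin{lemma} \label{lmm:good}
For all $i \in [k]$ and $r \ge 0$, the views outside $\G_i^r$ have $\mu_i$-mass at most $\beta_r = (4kq)^r \xi$.
\end{lemma}

\begin{proof}
Consider $r = 0$. For a fixed state, $p_j(x)$ strictly increases with $u_j$. Hence, $F$ fails to be separated with probability at most $k^2d/h \le \xi/2$. A state that fails a doubled constraint has mass less than twice the excess of that constraint. Such states have total mass at most $2\eta \le \xi/2$.

Now assume the bound for $r$. For (G1), fix $j$ and consider the $j$-classes $K$ in which some label $a(K)$ is not attained within $\G_i^r$. We have $\sum_K \mu_i[K,\ a_j = a(K)] \le \beta_r$. By Lemma~\ref{lmm:uniform}, these classes have total mass at most $q(\beta_r + \xi)$.

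For (G2), fix $j \ne i$ and group the views of $j$ by $(u, \key_i)$. Call a group {\em poor} if at most half of its $\mu_j$-mass lies in $\G_j^r$; this includes groups of mass zero. The poor groups have total mass at most $2\beta_r$. By the bound on the excesses of (C1), the views of $i$ whose $(u, \key_j)$ names a poor group have $\mu_i$-mass at most $2\beta_r + \eta$. In any other group, each view in $\G_j^r \subseteq \G_j^0$ carries at most a $2/(\gamma\Delta_{ji})$ fraction of the group's mass. The group thus has more than $\gamma\Delta_{ji}/4$ such views.

In total, the mass outside $\G_i^{r+1}$ is at most $\beta_r + kq(\beta_r + \xi) + k(2\beta_r + \eta) \le (1 + 2kq + 3k)\beta_r \le \beta_{r+1}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lmm:many}}

\noindent{\bf The Template of $F$.} Fix a separated $F$. By the Erd\H{o}s--Szekeres theorem, any $r^2$ distinct numbers have a monotone subsequence of length $r$. For each $j$, apply this once for every $x \in Z_j$. Since $q = k^{2^d}$, we obtain labels $\lambda_j(1), \dots, \lambda_j(k)$ such that the sequence $v_j(x, \lambda_j(1)), \dots, v_j(x, \lambda_j(k))$ is strictly monotone for every $x \in Z_j$.

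Introduce digits $z_1, \dots, z_k$. The word of a segment $x$ lists the digits $z_j$ with $x \in Z_j$, in ascending order of $p_j(x)$. The sign of $z_j$ is $+$ if the above sequence increases, and $-$ otherwise. The word of an attribute concatenates the words of the segments on its path, with the constant 0 at each left turn and 1 at each right turn. This is a template. Because $X_i$ and $Z_i$ are disjoint,
\begin{equation} \label{eqn:own}
z_i \notin D_i \qquad \text{for every } i \in [k].
\end{equation}

A coherent assignment orders the attributes as the shape does, so it is satisfying. By Lemma~\ref{lmm:unfold}, there is an acyclic satisfying assignment $\alpha$, which we take to have values in $[k]$. Let $\tau$ be a join tree of $(D_1^\alpha, \dots, D_k^\alpha)$, rooted at 1. Set $\alpha_i(z_j) = 1$ for $z_j \notin D_i$. We fix these choices once for each separated $F$, and call a view of $i$ {\em on target} if $a_j = \lambda_j(\alpha_i(z_j))$ for all $j$. For the other $F$, let all the target labels be 1.

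\runin{Choosing the Root.} Let $\pi_j$ be the $\mu_1$-probability that the first $j$ labels equal their targets, with $\pi_0 = 1$. The $j$-class determines $F$, and hence all the targets, as well as the first $j-1$ labels. Lemma~\ref{lmm:uniform} therefore gives $\pi_j \ge \pi_{j-1}/q - \xi$, and so $\pi_k \ge q^{-k} - k\xi$. By Lemma~\ref{lmm:good} and the choice of $\xi$, the on-target views in $\G_1^{k^2}$ have mass at least $q^{-k}/2$.

There are at most $k^k$ trees, so a constant amount of this mass belongs to views whose $F$ yields one and the same tree $\tau$. By (C3) with $j=0$, the views in $\G_1^0$ with a given record have mass at most $2C_0/(\gamma\Delta_{10})$. We can thus pick $\Omega(\Delta_{10})$ on-target views in $\G_1^{k^2}$ that have distinct records and all yield $\tau$.

\runin{Descending the Tree.} Start from any of these views $\omega_1$, and process $\tau$ from the top down. Suppose that an on-target view $\omega_i$ has been chosen, and let $i'$ be a child of $i$. Starting from $\omega_i$, for each $j$ with $\alpha_i(z_j) \ne \alpha_{i'}(z_j)$, make a $j$-move that sets $a_j$ to $\lambda_j(\alpha_{i'}(z_j))$. Then, jump to $i'$, and call the view reached $\omega_{i'}$. It is on target.

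A path from the root takes at most $(k-1)(k+1) < k^2$ steps, so (G1) and (G2) are always available. By (G2) and (P1), the jump can be made in more than $\gamma\Delta_{i'i}/4$ ways with distinct records. Altogether, we obtain $\Omega(\cost(\tau))$ distinct vectors $(t_1, \dots, t_k)$ of records. They have $\Omega(\cost(\tau)/\Lambda^k)$ distinct vectors of bases. It remains to show that each vector of bases is a result of $Q$.

\runin{Verifying the Order.} Fix $i, i' \in [k]$ and a segment $x \in X_i \cap X_{i'}$. Let $z_{j^*}$ be the first digit in the word of $x$ on which $\alpha_i$ and $\alpha_{i'}$ differ, and set $P = p_{j^*}(x)$. If there is no such digit, set $P = \infty$. We claim that $t_i$ and $t_{i'}$ agree on the blocks of $x$ before position $P$.

Call $j$ {\em early} if $x \in Z_j$ and $p_j(x) < P$. For an early $j$, the pair $(z_j, \alpha_i(z_j))$ lies in both $D_i^\alpha$ and $D_{i'}^\alpha$. As $\tau$ is a join tree, every node $l$ on the path from $i$ to $i'$ has $z_j \in D_l$ and $\alpha_l(z_j) = \alpha_i(z_j)$. This has two consequences.
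\begin{itemize}
\item No edge of the path uses a $j$-move with $j$ early. The moves that are used preserve the blocks of $x$ before $P$, by the definition of a $j$-class.
\item By \eqref{eqn:own}, no node $l$ of the path is itself early. So either $l$ knows all of $x$, or its frontier window in $x$ contains the position $p_l(x) \ge P$. In both cases, the extended records of $l$ contain all the blocks of $x$ before $P$. By (P2), the jumps along the path preserve these blocks.
\end{itemize}
This proves the claim.

If $P = \infty$, then $t_i$ and $t_{i'}$ have the same string at $x$. Otherwise, by (P3), their blocks at position $P$ are $v_{j^*}(x, \lambda_{j^*}(\alpha_i(z_{j^*})))$ and $v_{j^*}(x, \lambda_{j^*}(\alpha_{i'}(z_{j^*})))$. By the choice of sign, these compare as the signed digit does under $\alpha_i$ and $\alpha_{i'}$. In either case, the two strings compare exactly as the word of $x$ does under $\alpha_i$ and $\alpha_{i'}$.

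Now take an attribute of $R_i$ and an attribute of $R_{i'}$. The order of their values in the two bases is decided by the first segment on their common path at which the strings differ. If there is none, it is the order of their leaves. Their words are compared in the same way. The bases thus order all the attributes as $\alpha$ does, and so they satisfy $\varphi$. This gives $\out = \Omega(\cost(\tau)/\Lambda^k)$ and proves Lemma~\ref{lmm:many}.

\section{Problems 1 and 2: Small Delay and Its Consequences} \label{sec:delay}

We now derive Theorems~\ref{thm:list}(ii) and \ref{thm:detect}. Fix $\delta < \eps$. By part (i), there is a constant $C$ such that our algorithm finishes within $CN^\delta(N + r)$ steps on every input with at most $N$ tuples and at most $r$ results.

\runin{Finding a Given Number of Results.} Given $r \ge N$, we can obtain either all the results or $r$ distinct ones in $\tO(N^\delta r)$ time. Run the algorithm with the above step limit. If it finishes, we have all the results. Otherwise, the input has more than $r$ results. Halve every relation and run the algorithm, with the same limit, on each of the $2^k$ combinations of halves. If all runs finish, they supply more than $r$ results together. If one does not, its input has more than $r$ results, and we repeat the halving on it. This ends within $O(\log N)$ rounds, because relations of size 1 give at most one result.

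\runin{Spreading the Output.} We use the schedule that Deng, Lu, and Tao \cite[Section 6.2]{dlt23} applied to triangle listing, in which each run is covered by results held back from the previous run. Run $i = 1, 2, \dots$ executes the above procedure with $r_i = 2^i N$. If it returns $r_i$ results, set aside $r_i/2$ of them that were never set aside before. This is possible because $\sum_{j<i} r_j/2 < r_i/2$. Output them at even intervals during run $i+1$ and the selection that follows it. As these take $\tO(N^\delta r_i)$ time, the delay is $\tO(N^\delta)$. Once a run returns all the results, output those not yet reported. The first run serves as preprocessing. This proves Theorem~\ref{thm:list}(ii).

\runin{Detection and Approximate Counting.} To solve Problem 1, wait for the first result. For counting, we use a theorem of Dell, Lapinskas, and Meeks \cite{dlm22}. Suppose that a $k$-uniform hypergraph on $N$ vertices, with $k$ constant, is accessible through an oracle that tells whether $k$ given disjoint vertex sets span an edge with one vertex in each. Then, the number of edges can be estimated within a factor $1 \pm \zeta$, with probability at least $2/3$, using $\tO(\zeta^{-2})$ oracle calls and $\tO(N\zeta^{-2})$ further time. Take the tuples as vertices and the results as edges. One oracle call amounts to $k!$ instances of Problem 1. This proves Theorem~\ref{thm:detect}.

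\appendix

\section*{Appendix}

\section{The Examples of Section~\ref{sec:intro}} \label{app:examples}

\noindent{\bf An Obstruction for $Q_{\mathrm{hard}}$.} Take digits $z_1, \dots, z_4$. For each $l \in [4]$, orient the triangle on $[4] \setminus \{l\}$ cyclically. For $i<j$, give $A_{ij}$ and $A_{ji}$ the same word, which lists the two digits $z_l$ with $l \notin \{i,j\}$ in ascending order of $l$. The sign of $z_l$ is $+$ if its triangle has the arc $(i,j)$, and $-$ otherwise.

Coherent assignments are satisfying. Conversely, let $\alpha$ be satisfying, and suppose inductively that the relations agree on $z_1, \dots, z_{l-1}$. Then, the three comparisons in the triangle of $z_l$ give $\alpha_i(z_l) \le \alpha_j(z_l)$ for each of its arcs $(i,j)$. The three values are therefore equal. The template is rigid, and its four digits form a set of type 1.

\runin{No Obstruction for $Q_G$.} Take a rigid template. Replace by 0 every digit that belongs to only one $D_i$; this preserves rigidity and does not affect cyclicity. The {\em signature} of a word is the list of its first digit occurrences, with their signs.

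We first show that $A_i$ and $B_i$ have the same signature. Otherwise, consider the first place where the signatures differ. Either one signature ends there, or they have the same digit with opposite signs, or they have different digits. Start from the all-zero assignment. In each case, we can change $\alpha_i$ on the one or two digits at that place so that $A_i$ does not increase and $B_i$ does not decrease. The new assignment is satisfying but not coherent, a contradiction.

Next, fix a digit $z$. Link $i$ and $j$ if $z$ occurs in the common prefix of a word of $R_i$ and a word of $R_j$. The links connect $\{i \mid z \in D_i\}$. Otherwise, changing $z$ from 0 to 1 on one component would alter no comparison, against rigidity. Linked relations have the same signature up to $z$. Hence, if $z'$ precedes $z$ in one signature, every $D_i$ containing $z$ contains $z'$.

Any two sets of the form $\{i \mid z \in D_i\}$ are thus nested or disjoint. We can order $[k]$ so that each of them is an interval, and the resulting path is a join tree.

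\section{Proof of Lemma~\ref{lmm:hit}} \label{app:hit}

The proof is a rank argument in the style of Littlestone \cite{l88}. A {\em box} prescribes some number of initial blocks for each $x \in Z$. We discard boxes that contain no cell of $U$. The {\em rank} of any other box is the largest height of a branching whose cells all lie in both $U$ and the box. Ranks are between 0 and $h-1$.

A box is {\em final} if it prescribes all $n$ blocks of some $x$. A {\em refinement} of a non-final box prescribes one more block for every $x \in Z$. There are at most $2^{bd}$ refinements. Call a refinement {\em full} if it has the same rank as the box.

There cannot be $q$ full refinements whose new blocks are pairwise different at every $x$, because their branchings would combine into a taller one. Take a maximal family of full refinements that are pairwise different at every $x$. It has at most $q-1$ members, and every full refinement shares its new block at some $x$ with one of them. The cells of $U$ in the box are therefore covered by
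\begin{itemize}
\item at most $d(q-1)$ boxes, each prescribing one more block for a single $x$, and
\item at most $2^{bd}$ refinements of smaller rank.
\end{itemize}

Apply this repeatedly, starting from the box that prescribes nothing, until all boxes are final. A final box is reached in at most $dn$ steps, of which at most $h$ are of the second kind. It is identified by one of at most $dq$ symbols per step, with one symbol reserved for the second kind, together with the refinements taken. There are thus at most $(dq)^{dn} \cdot 2^{bdh} = (2dq)^{dn} = L$ final boxes. Each contributes one pair $(x,v)$ to the list.

\section{Proof of Lemma~\ref{lmm:mw}} \label{app:mw}

We use the following guarantee \cite[Theorem 2.1]{ahk12}. Let at most $J$ experts start with weight 1, and let $0 < \theta \le 1/2$. In each of $I$ rounds, every expert receives a loss in $[-1,1]$, after which its weight is multiplied by $1 - \theta \cdot \text{loss}$. Then, the sum over the rounds of the weighted average loss exceeds the total loss of any one expert by at most $\theta I + (\ln J)/\theta$.

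Each excess is a linear form in the numbers $\nu_i(\sigma)$. By (P1), the coefficients of one state over all the constraints have total absolute value at most $C_1 = 5k + k/\gamma$. Set $\theta = \eta/(2kC_1)$, $J = \sum_i |\Sigma_i|$, and $I = \lceil (\ln J)/\theta^2 \rceil$. Run one copy of the method for each $i$, with $\Sigma_i$ as the experts.

In each round, let $\nu_i$ be the normalized weights. If the violation is at most $\eta$, stop with outcome (a). Otherwise, add up the linear forms of the constraints with positive excess. Let the loss of a state be its coefficient in this sum, divided by $C_1$. The $k$ average losses then add up to more than $\eta/C_1$.

Suppose that all $I$ rounds are completed. For any states $\sigma_1 \in \Sigma_1, \dots, \sigma_k \in \Sigma_k$, the sum of their total losses is greater than
\[
I\eta/C_1 - k\big(\theta I + (\ln J)/\theta\big) \ \ge\ I\eta/C_1 - 2k\theta I \ =\ 0.
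\]
Take as the multiplier of a constraint the number of rounds in which its excess was positive. The weighted sum of excesses at the point masses on $\sigma_1, \dots, \sigma_k$ is $C_1$ times the sum just bounded, which gives outcome (b).

There are $O(J)$ constraints and $J = O(\sum_i |T_i|)$. A round takes $\tO(J)$ arithmetic operations, since excesses and losses can be computed from sums over the states with equal $\key_j$ or $\ctx_j$. The losses are rationals with a common denominator of $O(\log N)$ bits, and $I = O(\log N)$. All numbers therefore have $O(\log^2 N)$ bits, and the total time is $\tO(\sum_i |T_i|)$.

\begin{thebibliography}{99}

\bibitem{acko22}
Mahmoud Abo Khamis, George Chichirim, Antonia Kormpa, and Dan Olteanu.
The complexity of Boolean conjunctive queries with intersection joins.
In {\em PODS}, 2022. arXiv:2106.13342.

\bibitem{acm+20}
Mahmoud Abo Khamis, Ryan R. Curtin, Benjamin Moseley, Hung Q. Ngo, XuanLong Nguyen, Dan Olteanu, and Maximilian Schleich.
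Functional aggregate queries with additive inequalities.
{\em ACM Transactions on Database Systems}, 45(4), 2020.

\bibitem{alppw26}
Josh Alman, Baitian Li, Neha Pant, Kevin Pratt, and Ryan Williams.
Finding hypercliques faster than brute force.
arXiv:2611.05082, 2026.

\bibitem{agi+21}
Haozhe An, Mohit Gurumukhani, Russell Impagliazzo, Michael Jaber, Marvin K\"unnemann, and Maria Paula Parga Nina.
The fine-grained complexity of multi-dimensional ordering problems.
In {\em IPEC}, 2021.

\bibitem{ahk12}
Sanjeev Arora, Elad Hazan, and Satyen Kale.
The multiplicative weights update method: a meta-algorithm and applications.
{\em Theory of Computing}, 8:121--164, 2012.

\bibitem{bdg07}
Guillaume Bagan, Arnaud Durand, and Etienne Grandjean.
On acyclic conjunctive queries and constant delay enumeration.
In {\em CSL}, pages 208--222, 2007.

\bibitem{bfmy83}
Catriel Beeri, Ronald Fagin, David Maier, and Mihalis Yannakakis.
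On the desirability of acyclic database schemes.
{\em Journal of the ACM}, 30(3):479--513, 1983.

\bibitem{be26}
Omri Ben-Eliezer and Tomer Even.
Range queries for permutation pattern matching: Separations, equivalences, and applications.
arXiv:2610.25467, 2026.

\bibitem{b13}
Johann Brault-Baron.
{\em De la pertinence de l'\'enum\'eration: complexit\'e en logiques propositionnelle et du premier ordre}.
PhD thesis, Universit\'e de Caen, 2013.

\bibitem{ck20}
Nofar Carmeli and Markus Kr\"oll.
Enumeration complexity of conjunctive queries with functional dependencies.
{\em Theory of Computing Systems}, 64(5), 2020.

\bibitem{ct25}
Nofar Carmeli and Nikolaos Tziavelis.
Fine-grained dichotomies for conjunctive queries with minimum or maximum.
arXiv:2510.19197, 2025.

\bibitem{cimy26}
Timothy M. Chan, Reina Itakura, Zhiyuan Ma, and Yuancheng Yu.
The 3-uniform hyperclique hypothesis is false.
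arXiv:2611.06813, 2026.

\bibitem{dmpss26}
Kyle Deeds, Timo Camillo Merkl, Daniel Paul-Pena, C. Seshadhri, and Vaishali Surianarayanan.
Lower bounds and linear-time dichotomies for conjunctive queries with functional dependencies and partition constraints.
arXiv:2612.07381, 2026.

\bibitem{dlm22}
Holger Dell, John Lapinskas, and Kitty Meeks.
Approximately counting and sampling small witnesses using a colorful decision oracle.
{\em SIAM Journal on Computing}, 51(4), 2022.

\bibitem{dlt23}
Shiyuan Deng, Shangqi Lu, and Yufei Tao.
Space-query tradeoffs in range subgraph counting and listing.
In {\em ICDT}, 2023.

\bibitem{fkz23}
Austen Z. Fan, Paraschos Koutris, and Hangdong Zhao.
The fine-grained complexity of Boolean conjunctive queries and sum-product problems.
In {\em ICALP}, 2023.

\bibitem{f26}
Nick Fischer.
The hyperclique hypothesis is false.
arXiv:2611.03880, 2026.

\bibitem{gl26}
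Lior Gishboliner and Xiangyu Li.
Extremal numbers of acyclic matrices.
arXiv:2609.20726, 2026.

\bibitem{gk23}
Egor Gorbachev and Marvin K\"unnemann.
Combinatorial designs meet hypercliques: Higher lower bounds for Klee's measure problem and related problems in dimensions $d \ge 4$.
In {\em SoCG}, 2023.

\bibitem{hs12}
Michael Hochman and Pablo Shmerkin.
Local entropy averages and projections of fractal measures.
{\em Annals of Mathematics}, 175(3):1001--1059, 2012.

\bibitem{l88}
Nick Littlestone.
Learning quickly when irrelevant attributes abound: A new linear-threshold algorithm.
{\em Machine Learning}, 2(4):285--318, 1988.

\bibitem{m13}
D\'aniel Marx.
Tractable hypergraph properties for constraint satisfaction and conjunctive queries.
{\em Journal of the ACM}, 60(6), 2013.

\bibitem{py99}
Christos H. Papadimitriou and Mihalis Yannakakis.
On the complexity of database queries.
{\em Journal of Computer and System Sciences}, 58(3):407--427, 1999.

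\bibitem{tgr21}
Nikolaos Tziavelis, Wolfgang Gatterbauer, and Mirek Riedewald.
Beyond equi-joins: Ranking, enumeration and factorization.
{\em PVLDB}, 14(11), 2021.

\bibitem{wy22}
Qichen Wang and Ke Yi.
Conjunctive queries with comparisons.
In {\em SIGMOD}, 2022.

\bibitem{w02}
Dan E. Willard.
An algorithm for handling many relational calculus queries efficiently.
{\em Journal of Computer and System Sciences}, 65(2):295--331, 2002.

\bibitem{y81}
Mihalis Yannakakis.
Algorithms for acyclic database schemes.
In {\em VLDB}, pages 82--94, 1981.

\end{thebibliography}

\end{document}
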